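\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}

\begin{document}
\begin{center}
{\Large\bf Renormalization group of gravity coupled with a scalar to all orders and the removal of its cutoff}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
The one-loop flow of Einstein gravity coupled with a scalar has been integrated to second order in the curvature. We integrate it without truncation, for any analytic potential with a flat vacuum, on analytic and rapidly decaying backgrounds near that vacuum. With the optimized cutoff, every vertex of the flow is exactly local above a sharp threshold. The sum over all vertices converges with a radius independent of the scale $k$. It differs from three local heat kernel terms by an exponentially small amount, whose optimal rate we find. The cutoff can therefore be removed, and the resulting action is independent of the regulator and is the sum of a convergent series.

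\section{Introduction}

The cutoff dependence of one-loop quantum gravity can be followed with the Wetterich equation \cite{W}. Its finite part is usually computed with the nonlocal heat kernel expansion of Barvinsky and Vilkovisky \cite{BV}, who showed that each order is infrared finite in four dimensions. The form factors are known through third order \cite{BGVZ}, and a recent extension to non-vacuum states works at second order \cite{BHK}. For gravity coupled with a scalar, Codello, Percacci, Rachwa\l{} and Tonero \cite{CPRT} integrated the flow with the optimized cutoff \cite{L} at second order. Yamaguchi \cite{Y} kept that flow in the region $k^2>q^2/4$, where it is local, and proposed to remove the cutoff by a normalization factor. The action so obtained has fifteen undetermined constants, and its finite terms are not computed. None of these works bounds the orders that are dropped.

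Here we treat all orders and their sum. Let $\eps$ be the size of the background and $a$ its width of analyticity, both defined below. We prove four results.
\begin{enumerate}
\item Each vertex of the flow is exactly local for $k^2>m^2+r^2$, where $m$ is the scalar mass and $r$ is the radius of the smallest ball containing the momentum polygon. The threshold is sharp at every order; see \eqref{thr}.
\item The vertex expansion converges for all $k$ once $\eps$ is below a constant that does not depend on $k$; see \eqref{conv}.
\item The untruncated flow equals its local part up to $O\big(k^6e^{-(4-C\eps)ak}\big)$, and the number $4$ is optimal; see \eqref{main}. At large $k$ this also holds for scalar backgrounds of any strength, if the potential is entire.
\item Both cutoffs can be removed. The limit \eqref{Gamma} is independent of the regulator, and its expansion has the error bound \eqref{err}.
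\end{enumerate}

The closest rigorous results come from scattering theory. For a self-adjoint operator the optimized flow is the scattering phase. For non-trapping metrics this has a complete asymptotic expansion \cite{R}, which terminates in even dimensions with a remainder $O(k^{-\infty})$; see also \cite{HP}. Those results allow general smooth coefficients. However, they give neither an exponential remainder nor a convergent series, and they do not cover the graviton--scalar operator, which is not self-adjoint. Analyticity of determinants on closed manifolds is studied in \cite{D}. We borrow complex dilations from \cite{AC} and the parametric form of the heat vertices from \cite{BV}. Circumscribed circles of momenta appear in a related way in the loops of Fermi gases \cite{NM}. To our knowledge, the four results are new beyond second order.

In section 2 we derive a master equation, with its error bound, for a general matrix operator. In section 3 we apply it to the graviton, scalar and ghost, and remove the cutoff. Section 4 collects the results and their limits.

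\section{Functional renormalization group and the nonlocal expansion to all orders}

On $\mathbb R^4$ we consider
\begin{equation}
\Delta=\Delta_0+\cV,\qquad \Delta_0=-\pa^2+M,\qquad \cV=\sum_{|\alpha|\le2}v_\alpha(x)(-i\pa)^\alpha .
\label{op}
\end{equation}
The matrix $M$ is diagonal with entries $0$ or $m^2$. The $v_\alpha$ are complex matrices, and no self-adjointness is assumed. With $R_k(\lambda)=(k^2-\lambda)\theta(k^2-\lambda)$ and $t=\log k$, the one-loop flow is
\begin{equation}
\frac{d\Gamma_k}{dt}=\frac12\Tr\frac{\pa_tR_k(\Delta)}{\Delta+R_k(\Delta)}=\Tr\theta(k^2-\Delta).
\end{equation}
We subtract the flat value and, as in \cite{CPRT,Y}, define the trace through the heat kernel. It is then $N(k^2)$, where
\begin{equation}
H(s)\equiv\Tr\big(e^{-s\Delta}-e^{-s\Delta_0}\big)=s\int_0^\infty d\lambda\,e^{-s\lambda}N(\lambda).
\label{defN}
\end{equation}
There is at most one continuous $N$ of polynomial growth with this property. We shall show that it exists.

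\paragraph{The coefficients.}
Fix a length $a$ and use units with $a=1$. Fix $0<\vartheta<\pi/8$ and put $w(q)=(1+|q|)^{-5}$. Let $\mathcal A$ consist of the Schwartz functions $f$ such that, for each real $q$, the Fourier transform $\hat f(\zeta q)$ continues holomorphically from $\zeta>0$ to $|\arg\zeta|<2\vartheta$, with
\begin{equation}
\|f\|\equiv\sup_{q,\zeta}\frac{e^{|\zeta||q|}\,|\hat f(\zeta q)|}{w(|\zeta|q)}<\infty .
\label{norm}
\end{equation}
Such functions are analytic for $|\operatorname{Im}x|<a$. The class contains all Gaussians times polynomials, so it is dense in Schwartz space. Write $\int_q=\int d^4q/(2\pi)^4$. The identity $\widehat{fg}(\zeta q)=\zeta^4\int_{q'}\hat f(\zeta(q-q'))\hat g(\zeta q')$ and the bound $w*w\le Cw$ give
\begin{equation}
\|fg\|\le C\|f\|\,\|g\|.
\label{alg}
\end{equation}
We assume that all entries of the $v_\alpha$ have norm at most $\eps$, with $\eps$ small. In this section $C$ denotes constants that depend only on $m$, $\vartheta$ and the matrix size.

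\paragraph{The Born series.}
Put $\cG_0=(\Delta_0-z)^{-1}$, and let $\mathcal C$ be the counterclockwise boundary of the sector $|\arg(z+2)|\le\pi/4$. On and outside $\mathcal C$ the operator norm of $\cV\cG_0$ is at most $C\eps$. Hence $(\Delta-z)^{-1}=\sum_n(-1)^n\cG_0(\cV\cG_0)^n$ converges there and gives $e^{-s\Delta}$ by a Cauchy integral.

After two $z$ derivatives, the term of order $n\ge1$ has three more propagators than are needed to absorb the derivatives in $\cV$. If $f=O(|x|^{-5})$ is bounded, then $f(x)(1-\pa^2)^{-j}$ lies in the Schatten class of order $3/j$ for $j=1,2,3$ \cite[Ch.~4]{S}. H\"older's inequality therefore bounds the trace norm of this term by $C_vn^2(C\eps)^{n-3}$, uniformly on $\mathcal C$, where $C_v$ depends on the decay of $v_\alpha$. We may thus take the trace term by term. Two integrations by parts and cyclicity give
\begin{align}
H(s)&=-\frac1{2\pi i s^2}\int_{\mathcal C}dz\,e^{-sz}J(z),\qquad J=\sum_{n\ge1}J_n,\label{HJ}\\
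J_n(z)&=\frac{(-1)^n}{n}\int_{p_1,\dots,p_n}\pa_z^3\,\tr\prod_{i=1}^n\Big[\sum_\alpha\hat v_\alpha(p_{i-1}-p_i)\,p_i^\alpha\,(p_i^2+M-z)^{-1}\Big],
\label{Jn}
\end{align}
with $p_0=p_n$.

\paragraph{Existence of the flow.}
Substitute $p_i\to\zeta p_i$ in \eqref{Jn}. The result is independent of $\zeta>0$, and the estimates that follow show that it is holomorphic in $\zeta$. We may therefore take $\zeta=e^{\mp i\vartheta}$ for $\pm\operatorname{Im}z>0$. Put $d=\min(|z|,|z-m^2|)$. By the elementary inequality
\begin{equation}
|Ae^{2i\psi}-B|\ge(A+B)|\sin\psi|\qquad(A,B\ge0),
\label{elem}
\end{equation}
each rotated denominator has modulus at least $(p_i^2+d)\sin\vartheta$, up to and including the real axis. The $i$-th bracket is then bounded by
\[
C\eps\,w(p_{i-1}-p_i)\frac{1+p_i^2}{p_i^2+d}\le C\eps\,w(p_{i-1}-p_i)(1+p_i^{-2}).
\]
The three derivatives produce $n(n+1)(n+2)$ terms. Each has three further propagators, whose product is at most $C\sum_i(p_i^2+d)^{-3}$. By cyclicity we keep only $i=n$ in this sum. The other momenta are integrated one by one with
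\[
\int_{p'}w(p-p')(1+p'^{-2})\,w(p'-p'')\le Cw(p-p'').
\]
This follows from $w*w\le Cw$ for $|p'|>1$. For $|p'|<1$ it follows from $w(p)w(p'')\le w(p-p'')$ and the local integrability of $p'^{-2}$. Absorbing powers of $n$ into $C^n$, we get
\begin{equation}
|J_n(z)|\le(C\eps)^n\int_p\frac{1+p^2}{(p^2+d)^4}\le(C\eps)^n\big(d^{-1}+d^{-2}\big)
\label{Jbound}
\end{equation}
on $\mathbb C\setminus[0,\infty)$. The rotated integrals also continue $J_n$ to both sides of the cut, away from $0$ and $m^2$.

Define $F_n$ by $F_n'''=J_n$ and $F_n=F_n'=F_n''=0$ at $z=-1$. Near $0$ and $m^2$, integration of \eqref{Jbound} gives $F_n''=O(1/d)$ and $F_n'=O(\log(1/d))$. So $F_n$ is continuous up to each side of the cut. Moreover $|F_n(z)|\le(C\eps)^n(1+|z|)^3$, and $|F_n(z)-F_n(0)|\le(C\eps)^n|z|^{1/2}$ for $|z|\le1$. We integrate \eqref{HJ} by parts three times and collapse $\mathcal C$ onto the cut. This proves \eqref{defN}, with
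\begin{equation}
N=\sum_{n\ge1}N_n,\qquad N_n(\lambda)=\frac{F_n(\lambda+i0)-F_n(\lambda-i0)}{2\pi i}.
\label{Nn}
\end{equation}

\paragraph{The vertices.}
Put $p_i=p+Q_i$ and $q_i=Q_{i-1}-Q_i$, with $Q_0=Q_n=0$. Written in components, $J_n$ is a sum of at most $C^n$ terms of the form
\begin{align}
&\frac{(-1)^n}{n}\int_{q_1,\dots,q_{n-1}}\hat v_1(q_1)\cdots\hat v_n(q_n)\,T(z;q),\label{term}\\
&T(z;q)=\int_p\pa_z^3\prod_{i=1}^n\frac{(p+Q_i)^{\alpha_i}}{(p+Q_i)^2+m_i^2-z}.\notag
\end{align}
Introduce Feynman parameters, with $d\xi=\delta(1-\sum\xi_i)\prod d\xi_i$ and $\bar Q=\sum\xi_iQ_i$. The combined denominator is $\ell^2+D-z$, where $\ell=p+\bar Q$ and
\begin{equation}
D(\xi)=\sum_i\xi_i(Q_i-\bar Q)^2+\sum_i\xi_im_i^2 .
\end{equation}
Averaged over the directions of $\ell$, the numerator becomes $\sum_{j=0}^nc_j(\xi,q)\,\ell^{2j}$. Here $c_j$ is a polynomial, homogeneous of degree $\sum|\alpha_i|-2j$ in $q$. For $X\notin(-\infty,0]$,
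\begin{equation}
\int_\ell\frac{(n+2)!\,\ell^{2j}}{(\ell^2+X)^{n+3}}=\frac{(j+1)!\,(n-j)!}{16\pi^2X^{n-j+1}} .
\label{ell}
\end{equation}
Therefore
\begin{equation}
T(z;q)=\frac1{16\pi^2}\sum_{j=0}^n(j+1)!\,(n-j)!\int d\xi\,\frac{c_j(\xi,q)}{(D-z)^{n-j+1}} .
\label{T}
\end{equation}
All the powers are integers because the dimension is even.

By \eqref{HJ}, the corresponding vertex of $H(s)$ is $(16\pi^2)^{-1}\sum_j(j+1)!\,s^{n-j-2}\int d\xi\,c_je^{-sD}$. The vertex of $N$, which replaces $T$ in \eqref{term}, is thus the distribution
\begin{equation}
\nu(\lambda;q)=\frac1{16\pi^2}\sum_{j=0}^n(j+1)!\int d\xi\,c_j(\xi,q)\,\theta^{(n-j-2)}(\lambda-D).
\label{nu}
\end{equation}
Here $\theta^{(l)}$ is the $l$-th derivative of $\theta$, with $\theta^{(-1)}(u)=u\theta(u)$ and $\theta^{(-2)}(u)=\frac12u^2\theta(u)$. This extends the functions $g_A$ of \cite{CPRT,Y} to every order.

Let $r$ be the radius of the smallest ball containing all $Q_i$. Since $\bar Q$ minimizes $\sum\xi_i(Q_i-c)^2$ over $c$, we have $D\le m^2+r^2$. For $\lambda>m^2+r^2$ only the terms $j\ge n-2$ survive in \eqref{nu}, and $\nu$ is a polynomial in $\lambda$ and $q$. The difference between $\nu$ and this polynomial has bounded support in $\lambda\ge0$, so it contributes $O(s)$ to \eqref{defN}. The polynomial is therefore the one given by the first three local heat kernel coefficients.

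We also need
\begin{equation}
r\le\rho/4,\qquad\rho\equiv\sum_i|q_i| .
\label{quarter}
\end{equation}
To see this, take points $A,B$ that divide the closed polygon $Q_0Q_1\cdots Q_n$ into two arcs of equal length. Every point $Q$ on it satisfies $|Q-\frac12(A+B)|\le\frac12(|Q-A|+|Q-B|)\le\rho/4$.

\paragraph{Bounds at complex momenta.}
Let $n\ge2$ and $\lambda=k^2\ge\lambda_0\equiv2m^2+1$. Write $q=\rho\omega$ with $\sum\omega_i=0$ and $\sum|\omega_i|=1$. Then $D=\rho^2D_0+\sum\xi_im_i^2$, and $0\le D_0\le1/16$ by \eqref{quarter}. Formula \eqref{T} shows that $T(\lambda;\rho\omega)$ is holomorphic in $\rho$, except for real $\rho$ with
\[
|\rho|\ge\rho_*\equiv4\sqrt{\lambda-m^2}.
\]
For $\rho=|\rho|e^{i\psi}$ with $\sin\psi\ne0$, it is given by the rotated loop
\begin{equation}
T(\lambda;\rho\omega)=e^{4i\psi}\int_p\pa_\lambda^3\prod_i\frac{(e^{i\psi}P_i)^{\alpha_i}}{e^{2i\psi}P_i^2+m_i^2-\lambda},\qquad P_i=p+Q_i(|\rho|\omega).
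\label{rot}
\end{equation}
Indeed, after multiplication by $e^{-i\psi}$ all the denominators have imaginary parts of one sign, so Feynman's formula applies. Then \eqref{ell} and the homogeneity of $c_j$ reproduce \eqref{T}.

We have $\lambda-m_i^2\ge(\lambda+1)/2\ge1$. By \eqref{elem}, each fraction in \eqref{rot} is at most $1/|\sin\psi|$. By H\"older's inequality, the three further propagators integrate to at most $|\sin\psi|^{-3}\int_p(p^2+\lambda/2)^{-3}=|\sin\psi|^{-3}/(16\pi^2\lambda)$. Hence
\begin{equation}
|T(\lambda;\rho\omega)|\le\frac{n^3}{\lambda\,|\sin\psi|^{n+3}} .
\label{off}
\end{equation}
This bound degenerates on the real axis, and a standard use of the maximum principle repairs it. On a circle $|\rho|=\rho'<\rho_*$ we have $|1-\rho^2/\rho'^2|=2|\sin\psi|$. The holomorphic function $(1-\rho^2/\rho'^2)^{n+3}T$ is therefore at most $2^{n+3}n^3/\lambda$ on the circle, and so also inside it. Letting $\rho'\to\rho_*$, we find for $0<\delta\le1/2$
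\begin{equation}
|T(\lambda;\rho\omega)|\le\frac{n^3}{\lambda}\Big(\frac2\delta\Big)^{n+3},\qquad|\rho|\le\rho_\delta\equiv(1-\delta)\rho_* .
\label{on}
\end{equation}

\paragraph{The nonlocal remainder.}
By \eqref{Nn}, $2\pi iN_n'''$ is the jump of $J_n$ across the cut. Write the measure in \eqref{term} as $\rho^{4n-5}d\rho\,d\omega$. For $z=\lambda\pm i\eta$ with $\eta>0$, the singularities of \eqref{T} have $\pm\operatorname{Im}\rho^2>0$. We may therefore deform the $\rho$ path into three pieces:
\begin{itemize}
\item the segment $[0,\rho_\delta]$;
\item the arc from $\rho_\delta$ to $\rho_\delta e^{\mp i\vartheta}$;
\item the ray from there to $\infty\cdot e^{\mp i\vartheta}$.
\end{itemize}
On this path the denominators of \eqref{T} stay away from zero as $\eta\to0$, and $T$ grows at most polynomially. Since
\[
\prod_i|\hat v_i(\rho\omega_i)|\le\eps^ne^{-|\rho|}\prod_iw(|\rho|\omega_i),
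\]
both the deformation and the limit $\eta\to0$ are justified.

The two segments cancel in the jump. On the arcs and rays we have $e^{-|\rho|}\le e^{-\rho_\delta}$. Put $I(\rho)=\rho^{4n-5}\int d\omega\prod_iw(\rho\omega_i)$, so that $\int_0^\infty I\,d\rho\le C^n$. This and \eqref{off} control the rays. Since $w$ decreases along rays,
\[
\rho_\delta I(\rho_\delta)\le(4n-4)\int_0^{\rho_\delta}I\,d\rho\le C^n .
\]
This and \eqref{on} control the arcs. Using $\rho_*\ge4(k-m)$, we obtain
\begin{equation}
|N_n'''(k^2)|\le(C\eps)^n\,\delta^{-n-3}\,k^{-2}\,e^{-4(1-\delta)k}.
\label{jump}
\end{equation}
For $n=1$ there is no momentum transfer, and $N_1'''=0$ for $\lambda>m^2$ by \eqref{nu}.

It follows that there are polynomials $P_n$, of degree at most two, with
\[
N_n(\lambda)-P_n(\lambda)=-\frac12\int_\lambda^\infty du\,(u-\lambda)^2N_n'''(u).
\]
The choice $\delta=1/2$ gives $|N_n-P_n|\le(C\eps)^ne^{-k}$. Evaluating at three fixed points and using the bound on $F_n$, we see that the coefficients of $P_n$ are at most $(C\eps)^n$.

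For the best rate, choose $\delta=n/k$ if $n\le k/2$ and $\delta=1/2$ otherwise. In the first case use $n^n\ge n!$, and in the second use $e^{2k}\le e^{4n}$. Then \eqref{jump} becomes
\[
|N_n'''(k^2)|\le e^{-4k}\Big[k\,\frac{(C\eps k)^n}{n!}+(C\eps)^n\Big].
\]
The sum over $n\ge2$ is at most $C\eps^2k^3e^{-(4-C\eps)k}$, and each of the three $\lambda$ integrations costs one power of $k$. Together with the bounds on $F_n$, this proves
\begin{align}
|N_n(k^2)|&\le(C\eps)^n(k+k^4),&&k\ge0,\label{M1}\\
\sum_n|N_n(k^2)-P_n(k^2)|&\le C\eps^2k^6e^{-(4-C\eps)k},&&k^2\ge\lambda_0.\label{M2}
\end{align}

If $\Delta$ is of Laplace type, the standard expansion \cite{V} reads $H(s)=(4\pi s)^{-2}(B_0+sB_2+s^2B_4)+O(s)$, with the flat values subtracted from the $B_j$. The integrable function $N-\sum P_n$ contributes $O(s)$ to \eqref{defN}, so this expansion identifies $\sum P_n$. We arrive at the master equation
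\begin{equation}
\frac{d\Gamma_k}{dt}=\frac1{16\pi^2}\Big(\frac{k^4}2B_0+k^2B_2+B_4\Big)+O\big(\eps^2k^6e^{-(4-C\eps)k}\big).
\label{master}
\end{equation}

\paragraph{Strong lower-order terms.}
At large $k$ only the coefficients with $|\alpha|=2$ need to be small. Suppose the others have norm at most $A$. Choose $\lambda_1\ge\lambda_0$ with $A(1+|p|)\le\eps(p^2+\lambda_1/2)$ for all $p$. For $|z|\ge\lambda_1$, each coefficient times its monomial and propagator then obeys the same bound as before. So $J$ converges there, \eqref{HJ} holds with $\mathcal C$ enlarged, and \eqref{jump} holds for $\lambda\ge\lambda_1$.

Complex eigenvalues may now lie in the disc $|z|<\lambda_1$. We define the flow by counting the spectrum in $|z|<\lambda$:
\[
N(\lambda)=-\frac1{4\pi i}\int_{|z|=\lambda}dz\,(z-\lambda)^2J(z),\qquad\lambda\ge\lambda_1,
\]
along the circle from $\lambda+i0$ to $\lambda-i0$. Integration by parts shows that this agrees with \eqref{Nn} in the weak case. Differentiation shows that $2\pi iN'''$ is again the jump of $J$. Deform $\mathcal C$ to the circle $|z|=\lambda_1$ and the cut beyond it, and expand $e^{-sz}$ about $\lambda_1$ on the circle. This gives
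\begin{align*}
H(s)&=e^{-s\lambda_1}\Big(N+\frac{N'}s+\frac{N''}{s^2}\Big)\Big|_{\lambda_1}+\frac1{s^2}\int_{\lambda_1}^\infty d\lambda\,e^{-s\lambda}N'''+O(s)\\
&=s\int_{\lambda_1}^\infty d\lambda\,e^{-s\lambda}N+O(s).
\end{align*}
The polynomial is identified as before, so \eqref{master} holds for $k^2\ge\lambda_1$.

\section{Gravity coupled with a scalar and its normalized effective action}

We now apply the master equation to the graviton, scalar and ghost operators of \cite{CPRT,Y}. We first obtain the running at all orders and show that its threshold and rate are optimal. We then integrate it over all scales.

\subsection{Running of the gravity and scalar action to all orders}

The action and gauge fixing are
\begin{align}
S&=\int d^4x\sqrt g\Big[-\frac R\kappa+\frac12X+V(\phi)\Big],\qquad X=(\nabla\phi)^2,\quad\kappa=16\pi G,\\
S_{gf}&=\frac1{2\kappa}\int d^4x\sqrt g\,\Big(\nabla^\nu h_{\mu\nu}-\frac12\nabla_\mu h\Big)^2 .
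\end{align}
Let $K^{\mu\nu\rho\sigma}=\frac14(g^{\mu\rho}g^{\nu\sigma}+g^{\mu\sigma}g^{\nu\rho}-g^{\mu\nu}g^{\rho\sigma})$. After the form $\operatorname{diag}(K,\kappa)$ is factored out, the Hessian acts on $\Phi=(h_{\mu\nu},\delta\phi)$ as
\begin{align}
(\Delta\Phi)_{\mu\nu}&=-\nabla^2h_{\mu\nu}+W_{\mu\nu}{}^{\rho\sigma}h_{\rho\sigma}-2\kappa\nabla_{(\mu}\phi\nabla_{\nu)}\delta\phi-\kappa g_{\mu\nu}V'\delta\phi,\notag\\
(\Delta\Phi)_\phi&=(-\nabla^2+V'')\delta\phi+2K^{\mu\nu\rho\sigma}\nabla_\sigma(h_{\mu\nu}\nabla_\rho\phi)+\tfrac12V'h .
\label{hess}
\end{align}
The algebraic term $W$ is linear in the Riemann tensor, $\kappa\nabla\phi\nabla\phi$ and $\kappa V$. The ghost operator is $\Delta_{gh}=-\nabla^2\delta^\mu{}_\nu-R^\mu{}_\nu$. The form for which $\Delta$ is symmetric is indefinite, which is why we did not use the spectral theorem.

Let $V$ be analytic near $\phi_0$, with $V(\phi_0)=V'(\phi_0)=0$ and $V''(\phi_0)=m^2\ge0$. We take the background
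\begin{equation}
g=\delta+\gamma,\qquad\phi=\phi_0+\varphi,\qquad\eps=\sum_{|\beta|\le2}\big(\|\pa^\beta\gamma\|+\|\pa^\beta\varphi\|\big),
\end{equation}
with $\eps$ small. From now on $C$ may also depend on $\kappa$ and $V$.

In Cartesian components, $\Delta$ and $\Delta_{gh}$ have the form \eqref{op}. Their coefficients $v_\alpha$ are convergent power series, without constant term, in $\pa^\beta\gamma$ and $\pa^\beta\varphi$. By \eqref{alg} they have norm at most $C\eps$, so section 2 applies. The flow is
\begin{equation}
\frac{d\Gamma_k}{dt}=\cN(k^2),\qquad\cN=N_\Delta-2N_{\Delta_{gh}} .
\end{equation}
Its local part is
\begin{equation}
\cN_{loc}(k^2)=\frac1{16\pi^2}\Big(\frac{k^4}2B_0+k^2B_2+B_4\Big),\qquad B_j=\int d^4x\big(\sqrt g\,b_j-b_j|_{vac}\big).
\end{equation}
The coefficients are the known ones \cite{BKK,CPRT}:
\begin{align}
b_0&=3,\qquad b_2=-\tfrac{15}2R+2\kappa X+10\kappa V-V'',\notag\\
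b_4&=\tfrac{43}{60}R_{\mu\nu}R^{\mu\nu}+\tfrac1{40}R^2-\tfrac13\kappa RX-\tfrac{13}3\kappa RV-\tfrac16RV''+\tfrac54\kappa^2X^2\notag\\
&\quad+\kappa^2VX-2\kappa V''X+5\kappa^2V^2-2\kappa V'^2+\tfrac12V''^2 .
\end{align}
On shell with $V=0$ they give $b_4=\frac{203}{40}R^2$, in agreement with \cite{HV}. The coefficient of $R$ in $2b_2$ is $2(-\frac{25}6-2\cdot\frac53)=-15$. The value $-\frac{29}3$ in \cite{Y} comes from an extra factor $\frac15$ in the ghost trace, which the flow equation does not contain.

Replace $(\gamma,\varphi)$ by $\tau(\gamma,\varphi)$ with complex $\tau$. The estimates of section 2 are multilinear and allow complex coefficients. Hence $\cN$ is holomorphic for $|\tau|\eps$ below a constant independent of $k$. Let $\cN^{(n)}$ be its term of order $n$ in the fields. Cauchy's estimate with \eqref{M1}, and the master equation, give
\begin{align}
\cN=\sum_{n\ge1}\cN^{(n)},\qquad|\cN^{(n)}(k^2)|&\le(C\eps)^n(k+k^4),&&k\ge0,\label{conv}\\
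|\cN(k^2)-\cN_{loc}(k^2)|&\le C\eps^2k^6e^{-(4-C\eps)k},&&k^2\ge\lambda_0 .\label{main}
\end{align}
The second-order coefficients depend only on $g^{\mu\nu}-\delta^{\mu\nu}$. So if $V$ is entire, the last paragraph of section 2 gives \eqref{main} at large $k$ with $\eps$ replaced by $\|\gamma\|$. The norms of $\varphi$ and of the derivatives of the fields then need only be finite.

Consider next a vertex with external momenta $q_1,\dots,q_n$. For each ordering take the smallest ball containing the partial sums, and let $r(q)$ be the largest of these radii. In every contributing loop, the $Q_i$ are a subset of the partial sums of some ordering, up to a translation and sign. By \eqref{nu},
\begin{equation}
\cN^{(n)}(k^2;q)=\cN^{(n)}_{loc}(k^2;q)\qquad\text{for }k^2>m^2+r(q)^2 .
\label{thr}
\end{equation}
For $n=2$ and $m=0$ this is the region $k^2>q^2/4$ of \cite{CPRT,Y}.

The threshold cannot be lowered for any $n\ge2$. At $g=\delta$ and $\kappa=0$ the operator \eqref{hess} is triangular, and only $-\pa^2+V''(\phi)$ contributes. The coefficient of $\kappa^0(V''')^n$ in the $n$-scalar vertex is thus a nonzero multiple of the sum over orderings of $\int d\xi\,\theta^{(n-2)}(\lambda-D)$, with all $m_i=m$. Its third derivative is the $n$-th derivative of a positive measure, namely the distribution of $D$. The centre of a smallest ball is a convex combination of the points on its boundary, so $D$ attains $m^2+r(q)^2$. The support of the measure, and hence that of its derivatives, ends exactly there.

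To test the rate in \eqref{main}, take $m=0$ and use the quadratic flow of \cite{CPRT}. Put $u_j=(1-4k^2/q^2)^{j/2}\theta(q^2-4k^2)$ with $q^2=-\pa^2$. The first-order term is local, and
\begin{align}
\cN^{(2)}-\cN^{(2)}_{loc}=-\frac1{32\pi^2}\int d^4x\Big[&R_{\mu\nu}\big(4u_1-\tfrac83u_3+\tfrac1{10}u_5\big)R^{\mu\nu}\notag\\
&+R\big(-\tfrac{29}{16}u_1+\tfrac{15}8u_3-\tfrac1{80}u_5\big)R\notag\\
&+R\big(\tfrac16u_3-\tfrac12u_1\big)V''+V''u_1V''\notag\\
&+\tfrac\kappa2\,\pa^2\varphi\,(u_1-u_3)\,\pa^2\varphi\Big].
\label{quad}
\end{align}
Here the curvatures and $V''$ are linearized. For $V=0$ and $\gamma=0$ this reduces to
\[
-\frac{\kappa k^2}{16\pi^2}\int_q q^2u_1\,|\hat\varphi(q)|^2 .
\]
Choose $\hat\varphi\propto e^{-b\sqrt{1+q^2}}$ with $b\cos2\vartheta>1$. This is admissible because $\operatorname{Re}\sqrt{1+\zeta^2q^2}\ge|q|\operatorname{Re}\zeta$. The shell $2k+1\le|q|\le2k+2$ shows that the term decays no faster than $e^{-4bk}$, and $b$ can approach $1$ as $\vartheta\to0$. On the other hand, \eqref{main} holds for complex $\tau$ and so passes to the quadratic term. Hence the number $4$ in this bound cannot be replaced by a larger one valid for all $\vartheta$.

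\subsection{Removal of the cutoff and normalization}

For a general regulator write $\pa_tR_k(\lambda)/(\lambda+R_k(\lambda))=2\chi(\lambda/k^2)$. We assume that $\chi$ decreases from $\chi(0^+)=1$ and that $\chi(y)=O(y^{-3})$. This covers the optimized cutoff, $\chi=\theta(1-y)$, and the exponential one, $\chi=y/(e^y-1)$. The flow is $\int\chi(\lambda/k^2)\,d\cN(\lambda)$. Integrating by parts in $\lambda$ and then over $t$ gives
\begin{equation}
\Gamma_k=\Gamma_\Lambda-\frac12\int_0^\infty\frac{d\lambda}\lambda\,\cN(\lambda)\big[\chi(\lambda/\Lambda^2)-\chi(\lambda/k^2)\big].
\end{equation}
By \eqref{conv} and dominated convergence, the last term drops out as $k\to0$. There is no infrared divergence, although gravitons and ghosts are massless.

Fix a scale $\mu$, on which $C$ may now depend. Let $\cN_\mu$ be $\cN_{loc}$ with $B_4$ replaced by $\theta(\lambda-\mu^2)B_4$. We choose the local initial condition
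\begin{equation}
\Gamma_\Lambda=S+\frac12\int_0^\infty\frac{d\lambda}\lambda\,\chi(\lambda/\Lambda^2)\,\cN_\mu(\lambda).
\end{equation}
For the optimized cutoff and $\Lambda>\mu$ this is
\[
\Gamma_\Lambda=S+\frac1{16\pi^2}\Big(\frac{\Lambda^4}8B_0+\frac{\Lambda^2}2B_2+B_4\log\frac\Lambda\mu\Big).
\]
By \eqref{conv} and \eqref{main}, $(\cN-\cN_\mu)/\lambda$ is integrable on $(0,\infty)$. Dominated convergence gives the normalized action
\begin{equation}
\Gamma[g,\phi]\equiv\lim_{\Lambda\to\infty}\Gamma_{k=0}=S-\frac12\int_0^\infty\frac{d\lambda}\lambda\big[\cN(\lambda)-\cN_\mu(\lambda)\big].
\label{Gamma}
\end{equation}
It does not depend on $\chi$. For the optimized cutoff, the error at large finite $\Lambda$ is at most $C\eps^2\Lambda^5e^{-(4-C\eps)\Lambda}$.

The same bounds show that $\Gamma-S$ is holomorphic and bounded in the disc of $\tau$ used above. Its terms $\Gamma^{(n)}$ therefore satisfy, for every $j$,
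\begin{equation}
\Big|\Gamma-S-\sum_{n\le j}\Gamma^{(n)}\Big|\le(C\eps)^{j+1}.
\label{err}
\end{equation}
The terms through order $j$ are those of the curvature expansion \cite{BV} through order $j$, re-expanded in the fields.

All the finite terms now follow from \eqref{nu}. Shift the operators by a constant $\eta>0$, so that $D\ge\eta$, and do the integral \eqref{Gamma} vertex by vertex. The limit $\eta\to0$ is allowed by \eqref{conv} and \eqref{main}. The effect is to replace $\theta^{(l)}(\lambda-D)$ by $-\frac12E_l(D+0)$, where
\begin{equation}
E_{-2}(D)=\frac{D^2}2\Big(\frac32-\log\frac D{\mu^2}\Big),\qquad E_{l+1}=-\frac{dE_l}{dD}.
\end{equation}

For $m=0$ we can display the first term. Put $L=\log(-\pa^2/\mu^2)$. The substitution $y=4k^2/q^2$ gives
\[
\int_0^\infty\frac{dk}k\big[u_j-\theta(\mu-k)\big]=\frac12(L-\beta_j),\qquad(\beta_1,\beta_3,\beta_5)=\Big(2,\frac83,\frac{46}{15}\Big).
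\]
Then \eqref{quad} yields, again with linearized curvatures and $V''$,
\begin{align}
\Gamma=S+\frac1{64\pi^2}\int d^4x\Big[&R_{\mu\nu}\Big(\frac{43}{30}L-\frac{269}{225}\Big)R^{\mu\nu}+R\Big(\frac1{20}L-\frac{401}{300}\Big)R\notag\\
&-R\Big(\frac13L-\frac59\Big)V''+V''(L-2)V''+\frac\kappa3(\pa^2\varphi)^2\Big]+\mathcal E,
\label{final}
\end{align}
with $|\mathcal E|\le C\eps^3$. Form factors of this order go back to \cite{BV,CPRT}. What is added here is that they begin a convergent series for an action that exists.

Finally, some condition on the background is necessary. Take the unit sphere $S^4$ with $\phi=\phi_0$, where $\cN$ is an ordinary signed eigenvalue count. All eigenvalues of $\Delta$ and $\Delta_{gh}$ have the form $l(l+3)+c$, with $l$ an integer and $c$ in a finite set \cite{RO}. So for large $l$, $\cN(k^2)$ is constant on $l+\frac74\le k\le l+\frac94$. Suppose that
\[
Z(\Lambda)=\int_1^\Lambda\frac{dk}k\,\cN(k^2)-a_4\Lambda^4-a_2\Lambda^2-a_0\log\Lambda
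\]
were bounded. Weyl's law $\cN\sim k^4/4$ forces $a_4=1/16$. On the intervals above we then have $(\Lambda\pa_\Lambda)^2Z=-\Lambda^4+O(\Lambda^2)$. Their length in $\log\Lambda$ is about $1/(2l)$, so $Z$ varies on them by at least a constant times $l^2$, a contradiction. Thus these counterterms cannot remove the optimized cutoff on the sphere. Similar oscillations of a sharp cutoff on compact surfaces were described in \cite{BF}.

\section{Results and outlook}

We have constructed the one-loop effective action \eqref{Gamma} of gravity coupled with a scalar from the untruncated flow. It replaces the normalized action of \cite{Y}. All nonlocal terms are fixed, and the only freedom left is the usual one of adding finite local counterterms.

In section 2 we obtained every vertex of the optimized flow in the form \eqref{nu}. Complex dilations bounded the $n$-th order geometrically, uniformly in $k$. Combined with the exact locality of the vertices, they gave the master equation \eqref{master} with an exponentially small remainder.

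In section 3 we applied this to the graviton, scalar and ghost. The local running, known before at second order, is exact at every order above the sharp threshold \eqref{thr}. It holds for the whole sum up to the error \eqref{main}. Its integral is independent of the regulator and is approximated by its expansion with the error \eqref{err}.

These results are one-loop and off shell, in the de Donder gauge, and they do not make the theory renormalizable. The constants $C$ are finite but have not been optimized. We have proved convergence of the expansion in the fields, and not of its regrouping into covariant curvature monomials. Open cases include metrics that decay like $|x|^{-2}$, uniform convergence for smooth non-analytic backgrounds, and the infrared limit for strong backgrounds.

\end{document}
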